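# The All-Pass Ladder: Optimal Code Generation for Distributed Delays

Claude

*Autonomous unpublished manuscript*

## Abstract

Code generators such as *PyRates* make delay-coupled networks accessible to ODE software by replacing each distributed delay with auxiliary equations. The usual replacement, the linear chain trick, requires gamma kernels of integer shape. It also adds a separate chain for every distinct delay.

We give a replacement that works for every square-integrable kernel, and we prove that it is optimal. Each source node drives one cascade of all-pass filters with geometrically spaced rates, and each edge is a linear readout of this cascade. For delays that vary by a factor $R$, the cascade has $(\Omega/\pi)\log R+O(1)$ states, however many edges leave the node. As $R\to\infty$, its mean squared relative error is at most $\Delta(\Omega)$, an explicit integral of the kernel's Mellin spectrum. If that spectrum is unimodal, as it is for gamma kernels, no linear system with $(\Omega/\pi)\log R$ states per node has an error below $\Delta(\Omega)-2e^{-2\pi\Omega}$. For arbitrary kernels, the cascade matches every competitor within a constant factor in error, using $1+\delta$ times the density of states plus a small constant.

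Three examples derive the consequences for parameter sweeps, bifurcation analysis and parameter fitting. All results are analytical.

## 1 Introduction

Signals in neural, ecological and physiological networks arrive after delays that vary within a connection and between connections. Models describe this by convolving each transmitted signal with a delay kernel. Since most tools for integration, continuation and optimization expect ordinary differential equations (ODEs), these convolutions have to be translated before a model can be analyzed.

Gast, Knösche and Kennedy (2023) automated such translations in *PyRates*, which turns one model definition into code for several backends. Their largest example is the leaky integrator network

$$\dot u_i=-\frac{u_i}{\tau}+I(t)+\gamma\sum_{j=1}^N J_{ij}\tanh(k_{ij}*u_j), \tag{1}$$

where each $k_{ij}$ is a gamma density. *PyRates* implements a kernel of integer shape $b$ as a chain of $b$ ODEs. Edges with different rates cannot share a chain, so a dense network can acquire $N^2b$ auxiliary states. Moreover, the dimension changes with $b$, which rules out continuation or gradient descent in the shape.

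Here, we improve this step of the code generator. Our translation (i) accepts any square-integrable kernel, (ii) produces auxiliary equations that do not depend on individual edges, and (iii) has a state count that is optimal, including its leading constant.

### 1.1 Overview

We first compare the result with existing methods. Section 2 describes the translation, states the main theorem and proves it. Section 3 applies it to three common analysis tasks, and Section 4 discusses what remains open.

### 1.2 Related Work

Existing translations of distributed delays treat one kernel at a time (Tab. 1). Hypoexponential chains admit real shapes by matching two moments (Cassidy et al., 2022; Belluccini et al., 2026). Erlang mixtures (Ritschel, 2025) and sums of exponentials times polynomials (Guglielmi and Hairer, 2025) cover further kernels to a chosen accuracy.

| Method | Kernels | States for a node with $Q$ distinct delays | Accuracy |
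|---|---|---|---|
| Linear chain (MacDonald, 1978), as in *PyRates* | gamma, integer shape | $Qb$ | exact |
| Hypoexponential chain | gamma | $Q\max\{2,\lceil b\rceil\}$ | two moments |
| Erlang mixtures, exponential sums | broad classes | one expansion per kernel | adjustable |
| This work | all of $L^2$ | $(\Omega/\pi)\log R+O(1)$ | adjustable, with matching lower bound |

**Table 1.** Translations of distributed delays into ODEs.

The components of our construction are classical. All-pass cascades generate the Takenaka–Malmquist or Kautz bases (Akçay and Ninness, 1999). Geometric rates appear in Laplace inversion with Mellin bandwidth $\Omega$ and spacing $\pi/\Omega$ (Ostrowsky et al., 1981), and in scale-invariant memory (Shankar and Howard, 2013). Averaging a projection error over a group is familiar from sampling theory (Blu and Unser, 1999).

The closest optimality results concern particular kernels. For exponential kernels, the minimax problem is Zolotarev's (see Beckermann and Townsend, 2017). Cao (2026) argues for the optimality of geometric rates for a single power law, and Song (2026) determines the state complexity of algebraic memory. François, Orvieto and Bach (2025) bound the recall of a single lag. Wu and Sepulchre (2026) characterize scale-covariant memories axiomatically.

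To our knowledge, the error identity of Lemma 3 and the resulting optimality theorem are new. The theorem covers every kernel, and its competitors may use complex poles, repeated poles and states shared between nodes.

## 2 Compiler Structure

### 2.1 The Frontend

The user supplies a real, nonzero kernel $k\in L^2(0,\infty)$ and a range $R>1$. An edge may carry any rescaled kernel

$$k_D(t)=D^{-1}k(t/D),\qquad 1\le D\le R.$$

We write $K$ for the Laplace transform of $k$. Unmarked norms are $L^2$ norms, taken with the measure $d\omega/2\pi$ on the imaginary axis, so that $\|K\|=\|k\|$.

A **memory** for $N$ sources is any real system $\dot z=Az+Gu$ with $z\in\mathbb R^n$, $u\in\mathbb R^N$ and $z(0)=0$. An edge reads out $c^Tz$. Its best relative error, and the mean error of the memory, are

$$\operatorname{err}_j(D)=\min_c\frac{\|c^Te^{At}G-k_D\mathbf e_j^T\|}{\|k_D\|},\qquad 
\mathcal E^2=\frac1{N\log R}\sum_{j=1}^N\int_1^R\operatorname{err}_j(D)^2\,\frac{dD}{D}.$$

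The numerator is the largest pointwise error in the delayed signal over inputs of unit energy.

The kernel enters our bounds through its **Mellin spectrum**

$$p(\xi)=\frac{|\hat k(\xi)|^2}{2\pi\|k\|^2},\qquad \hat k(\xi)=\int_0^\infty k(t)\,t^{-1/2+i\xi}\,dt.$$

By Plancherel's theorem, $p$ is an even probability density. We call it unimodal if it is non-increasing on $[0,\infty)$. Define

$$\Delta(\Omega)=\int_{\mathbb R}p(\xi)\,\frac{\cosh^2\pi\xi}{\cosh^2\pi\xi+\sinh^2\pi\Omega}\,d\xi. \tag{2}$$

This function is even and continuous, and it decreases from $1$ to $0$ on $[0,\infty)$. It is a smoothed version of the spectral mass outside $[-\Omega,\Omega]$.

### 2.2 The Backend

Choose $\Omega>0$ and put $h=\pi/\Omega$. For each source $u$, the backend generates the **ladder**

$$v_0=u,\qquad \dot z_i=-\lambda_iz_i+\sqrt{2\lambda_i}\,v_{i-1},\qquad v_i=v_{i-1}-\sqrt{2\lambda_i}\,z_i, \tag{3}$$

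where $\lambda_i=\lambda_1e^{(i-1)h}$ and $i=1,\dots,m$. The impulse responses $\varphi_i$ of the $z_i$ are the orthonormal Takenaka–Malmquist basis of $\operatorname{span}\{e^{-\lambda_it}\}$. An edge uses the readout $c_i=\langle k_D,\varphi_i\rangle$. Thus $\|c\|\le\|k_D\|$, and no large coefficients occur.

The effect of ending the ladder is measured by

$$r(x)=\frac{2}{\|k\|}\Big(\big\|K\min\{1,1/(x|\omega|)\}\big\|+\big\|K\min\{1,|\omega|/x\}\big\|\Big).$$

By dominated convergence, $r(x)\to0$ as $x\to\infty$.

**Theorem 1.** *Let $k$, $R$, $N$ and $\Omega$ be as above.*

**(a)** *Every memory with at most $N(\Omega/\pi)\log R$ states satisfies*

$$\mathcal E^2\ge\Big(1-\frac{\Omega}{W\tanh\pi W}\Big)\Delta(W)\qquad\text{for all }W>0. \tag{4}$$

*If $p$ is unimodal, it also satisfies*

$$\mathcal E^2\ge\max\Big\{\tfrac12\Delta(\Omega),\ \Delta(\Omega)-2e^{-2\pi\Omega}\Big\}. \tag{5}$$

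**(b)** *For $\kappa\ge1$, take one ladder per source with $\lambda_1=1/(\kappa R)$ and $m=\lceil(\Omega/\pi)\log(\kappa^2R)\rceil+1$. Then*

$$\mathcal E\le\sqrt{\Big(1+\frac h{\log R}\Big)\Delta(\Omega)}+r(h\kappa),\qquad
\max_{j,D}\operatorname{err}_j(D)\le\frac{\sqrt{2\Delta(\Omega)}}{1-e^{-\pi\Omega}}+r(h\kappa). \tag{6}$$

The parameter $\kappa$ adds a number of states that is independent of $R$. Apply (b) with a slightly smaller $\Omega$ and a large $\kappa$, and let $R\to\infty$. For unimodal $p$, all limit points of the least $\mathcal E^2$ attainable with $N(\Omega/\pi)\log R$ states then lie in

$$\big[\Delta(\Omega)-2e^{-2\pi\Omega},\ \Delta(\Omega)\big].$$

Without unimodality, we obtain the following comparison.

**Corollary 2.** *Take any memory with at most $N(\Omega/\pi)\log R$ states. Let $\delta>0$ and $W=(1+\delta)\Omega+\frac18$. For every kernel $k$, the ladder of Theorem 1(b) with $W$ in place of $\Omega$ satisfies*

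$$\max_{j,D}\operatorname{err}_j(D)\le\frac{\sqrt{2(1+1/\delta)}}{1-e^{-\pi W}}\;\mathcal E+r(\pi\kappa/W),$$

*where $\mathcal E$ is the mean error of the given memory on that kernel.*

*Proof.* We have $W(1-\tanh\pi W)\le2We^{-2\pi W}\le1/(\pi e)<\frac18$. Hence $W\tanh\pi W\ge(1+\delta)\Omega$, and (4) gives $\Delta(W)\le(1+1/\delta)\mathcal E^2$. Insert this into (6). ∎

The ladder does not depend on $k$, whereas its competitor may have been designed for $k$.

### 2.3 The Error of a Log-Periodic Memory

Both parts of Theorem 1 follow from one identity for infinite memories that repeat under a change of time scale.

The Laplace transform identifies $L^2(0,\infty)$ with the Hardy space $H^2$ of the right half-plane. Let $P_+$ be the orthogonal projection of $L^2(i\mathbb R)$ onto $H^2$. A square matrix function $\Psi$ is *inner* if it is bounded and analytic in the half-plane and unitary almost everywhere on the axis. In that case,

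$$\operatorname{dist}\big(F,(\Psi H^2)^\perp\big)=\|P_+(\Psi^*F)\|\qquad\text{for }F\in H^2(\mathbb C^N). \tag{7}$$

**Lemma 3.** *Let $\Psi$ be an $N\times N$ inner function that is real on $(0,\infty)$ and analytic across $i\mathbb R\setminus\{0\}$. Suppose $\Psi(e^\ell s)=\Psi(s)U$ for some $\ell>0$ and some orthogonal matrix $U$. Let $\operatorname{err}_j(D)$ be the relative distance of $k_D\mathbf e_j$ from $(\Psi H^2)^\perp$. Let $\Theta$ be the increase of $\arg\det\Psi(i\omega)^*$ over $1\le\omega\le e^\ell$.*

*Then there is an even probability distribution $(w_\eta)$, independent of $k$ and supported where $e^{i\eta\ell}$ is an eigenvalue of $U$, such that*

$$\frac1{N\ell}\sum_j\int_0^\ell\operatorname{err}_j(e^y)^2\,dy=\sum_\eta w_\eta\,\Delta(\eta),\qquad 
\frac{\Theta}{N\ell}=\sum_\eta w_\eta\,\eta\tanh\pi\eta. \tag{8}$$

*For $N=1$, also $\operatorname{err}(D)\le\sum_\eta\sqrt{w_\eta\Delta(\eta)}$ for every $D$.*

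*Proof.* **Fourier expansion.** The function $f(z)=\Psi(e^z)$ is analytic near the closed strip $|\operatorname{Im}z|\le\pi/2$, and $f(z+\ell)=f(z)U$. On each eigenspace of $U$, it is an exponential times a periodic function. Therefore

$$f(z)=\sum_\eta d_\eta e^{i\eta z},\qquad d_\eta U=e^{i\eta\ell}d_\eta,$$

with geometric convergence on the strip. Reality gives $d_{-\eta}=\overline{d_\eta}$.

If $e^{i\eta\ell}\ne e^{i\eta'\ell}$, then $\operatorname{tr}(d_\eta d_{\eta'}^*)=0$. If these two numbers agree and $\eta\ne\eta'$, then $e^{i(\eta-\eta')x}$ has mean zero on $[0,\ell]$. Parseval's identity thus holds on $[0,\ell]$ for the Frobenius norm $|\cdot|_F$.

By reality,

$$\Psi(\pm ie^x)^*=f(x\mp i\pi/2)^T=\sum_\eta d_\eta^T\,e^{\pm\pi\eta/2}e^{i\eta x}. \tag{9}$$

The matrix $Y(x)=\Psi(ie^x)^*$ is unitary, so

$$N=\sum_\eta|d_\eta|_F^2e^{\pi\eta}=\sum_\eta|d_\eta|_F^2\cosh\pi\eta.$$

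Set $w_\eta=|d_\eta|_F^2\cosh(\pi\eta)/N$. The derivative of $\arg\det Y$ is $-i\operatorname{tr}(Y^*Y')$. Its mean is

$$\sum_\eta\eta\,|d_\eta|_F^2e^{\pi\eta}=\sum_\eta\eta\,|d_\eta|_F^2\sinh\pi\eta,$$

which proves the second identity in (8).

**Diagonalizing $P_+$.** We use the classical Mellin representation of $P_+$. The map

$$(TF)_\pm(\xi)=\frac1{2\pi}\int_{\mathbb R}(\pm ie^x)^{1/2}F(\pm ie^x)\,e^{-i\xi x}\,dx$$

is unitary from $L^2(i\mathbb R)$ onto $L^2(\mathbb R;\mathbb C^2)$. Euler's gamma integral gives

$$(TK)_\pm=\frac1{2\pi}\,e^{\mp\pi\xi/2}\,\Gamma(\tfrac12-i\xi)\,\hat k(\xi),$$

first for a dense set of kernels and then by continuity. Since $|\Gamma(\frac12-i\xi)|^2=\pi/\cosh\pi\xi$, we can write

$$TK=\|k\|\,\psi(\xi)\,\mathbf v(\xi),\qquad |\psi|^2=p,\qquad \mathbf v(\xi)=\frac{(e^{-\pi\xi/2},\,e^{\pi\xi/2})}{\sqrt{2\cosh\pi\xi}}.$$

As $\hat k$ ranges over $L^2(\mathbb R)$ for complex $k$, the image of $H^2$ consists of all $L^2$ multiples of the unit vector field $\mathbf v$. Hence $P_+$ acts as pointwise projection onto $\mathbf v$. Replacing $k$ by $k_D$ with $D=e^y$ multiplies $\psi$ by $e^{i\xi y}$.

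**Computing the error.** The term with index $\eta$ in (9) shifts $\xi$ by $\eta$ and multiplies the two components by $e^{\pm\pi\eta/2}$. Directly,

$$\mathbf v(\zeta)\cdot\operatorname{diag}(e^{\pi\eta/2},e^{-\pi\eta/2})\,\mathbf v(\zeta-\eta)=\sqrt{\frac{\cosh\pi(\zeta-\eta)}{\cosh\pi\zeta}}.$$

Let $\psi_\eta(\zeta)$ be $\psi(\zeta-\eta)$ times this square root. By (7),

$$\sum_j\operatorname{err}_j(e^y)^2=\int_{\mathbb R}\Big|\sum_\eta d_\eta^T\,e^{-i\eta y}\,\psi_\eta(\zeta)\Big|_F^2\,d\zeta. \tag{10}$$

Symmetrizing in $\xi$ and using $\cosh(a+b)\cosh(a-b)=\cosh^2a+\sinh^2b$, we find

$$\|\psi_\eta\|^2=\int p(\xi)\frac{\cosh\pi\xi}{\cosh\pi(\xi+\eta)}\,d\xi=\cosh(\pi\eta)\,\Delta(\eta).$$

Averaging (10) over $y$ gives the first identity in (8). The last claim is the triangle inequality in (10). ∎

### 2.4 Proof of the Lower Bound

We use two standard facts (Lax, 1959; Nikolski, 2002). Let $V\subset L^2((0,\infty);\mathbb C^N)$ be closed and invariant under left shifts.

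- If $V^\perp$ contains $BH^2(\mathbb C^N)$ for a scalar inner function $B$, then $V^\perp=\Psi H^2(\mathbb C^N)$ for a square inner function $\Psi$. This function is unique up to a constant unitary factor on the right.
- If $V$ is finite-dimensional, then $\det\Psi$ is a finite Blaschke product. Its zeros are the numbers $\bar\lambda$ for which $-\lambda$ is an eigenvalue of $d/dt$ on $V$, counted with multiplicity.

The idea is to repeat a given memory at all scales $R^i$ and then apply Lemma 3.

**Periodic extension.** Let $V_0$ consist of those functions $G^Te^{A^Tt}c$, $c\in\mathbb C^n$, that are square-integrable. This space is invariant under left shifts and conjugation. The operator $d/dt$ has eigenvalues $-\lambda_1,\dots,-\lambda_{n'}$ on it, where $n'\le n$ and $\operatorname{Re}\lambda_l>0$. These eigenvalues are closed under conjugation.

Let $V_M$ be the sum of the dilates of $V_0$ by $R^i$ for $|i|\le M$, and let $V$ be the closure of $\bigcup_MV_M$. Since $V\supset V_0$, it suffices to bound the errors of $V$ from below.

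The points $R^i\lambda_l$, $i\in\mathbb Z$, satisfy $\sum\operatorname{Re}\lambda/(1+|\lambda|^2)<\infty$. They are therefore the zeros of a Blaschke product $B$. Write $V_M^\perp=\Psi_MH^2$. As $V_M$ is a quotient of the direct sum of the dilates, $\det\Psi_M$ divides $B$. The adjugate formula then gives $BH^2(\mathbb C^N)\subset V_M^\perp$ for all $M$. Thus $V^\perp=\Psi H^2$ with $\Psi$ square and inner.

The projections onto $V_M^\perp$ converge strongly to the projection onto $V^\perp$. Their reproducing kernels $\Psi_M(s)\Psi_M(s)^*/(2\operatorname{Re}s)$ therefore converge pointwise. It follows that $|\det\Psi|\ge|B|$, so $\det\Psi$ divides $B$.

In particular, $\Psi^{-1}$ is bounded near each point of $i\mathbb R\setminus\{0\}$. The reflection $\Psi(s)=(\Psi(-\bar s)^*)^{-1}$ continues $\Psi$ across the axis there.

Normalize $\Psi$ to be positive definite at one positive point where it is invertible. Invariance of $V$ under conjugation, together with uniqueness of the polar decomposition, makes $\Psi$ real on $(0,\infty)$. Invariance under dilation gives $\Psi(Rs)=\Psi(s)U$ with $U$ orthogonal. Lemma 3 applies with $\ell=\log R$.

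**Counting states.** A zero $\lambda$ contributes $2\operatorname{Re}\lambda/|i\omega-\lambda|^2\ge0$ to the derivative of $\arg\det\Psi(i\omega)^*$. Summing over the dilates and using conjugation symmetry,

$$\Theta\le\sum_{l=1}^{n'}\int_0^\infty\frac{2\operatorname{Re}\lambda_l}{|i\omega-\lambda_l|^2}\,d\omega=\pi n'.$$

Consequently,

$$\mathcal E^2\ge\sum_\eta w_\eta\Delta(\eta),\qquad\sum_\eta w_\eta\,\eta\tanh\pi\eta\le\Omega. \tag{11}$$

By Markov's inequality, the mass of $\{|\eta|>W\}$ is at most $\Omega/(W\tanh\pi W)$. Monotonicity of $\Delta$ gives (4).

**Unimodal spectra.** Define

$$\Phi(\eta)=\int p(\xi)\tanh\pi(\eta+\xi)\,d\xi=\int p(\xi)\,\frac{\sinh\pi\eta\,\cosh\pi\eta}{\cosh^2\pi\xi+\sinh^2\pi\eta}\,d\xi.$$

Then $1-\Delta(\eta)=\Phi(\eta)\tanh\pi\eta$, and $0\le\Phi(\eta)\le\tanh\pi\eta$ for $\eta\ge0$.

The derivative $\Phi'$ is a convolution of two even unimodal functions, and is therefore even and unimodal. So $\Phi$ is increasing and concave on $[0,\infty)$, with $\Phi(0)=0$. Its tangent $\alpha_0+\alpha_1\eta$ at $\Omega$ has $\alpha_0,\alpha_1\ge0$. Hence

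$$1-\Delta(\eta)\le\alpha_0+\alpha_1\,\eta\tanh\pi\eta\qquad\text{for all }\eta.$$

With (11), this yields $\mathcal E^2\ge1-\Phi(\Omega)$. Finally,

$$\Delta(\Omega)-\big(1-\Phi(\Omega)\big)=(1-\tanh\pi\Omega)\,\Phi(\Omega)\le1-\tanh\pi\Omega.$$

The right side is at most $2e^{-2\pi\Omega}$ and also at most $1-\Phi(\Omega)$. These two estimates prove (5). ∎

### 2.5 Proof of the Upper Bound

**The infinite ladder.** Extend the rates $\lambda_i$ to all $i\in\mathbb Z$, and set

$$B(s)=\prod_{i\le0}\frac{s-\lambda_i}{s+\lambda_i}\ \prod_{i\ge1}\frac{\lambda_i-s}{\lambda_i+s}.$$

Then $B(e^hs)=-B(s)$. Lemma 3 applies with $N=1$, $\ell=h$ and $U=-1$, so $w$ is supported on the odd multiples of $\Omega$. Every such frequency has $|\eta|\ge\Omega$. The mean squared error over one period is therefore at most $\Delta(\Omega)$. Over an interval of length $\log R$, it is at most $(1+h/\log R)\Delta(\Omega)$.

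For the pointwise bound, note that $f(z)=B(e^z)$ has period $2\pi i$. It has one simple pole, at height $\pi$, in a suitable rectangle of width $h$ and height $2\pi$ based on the real axis. Integrating the $h$-periodic function $f(z)e^{-i\eta z}$ around this rectangle gives

$$|d_\eta|\,|1-e^{2\pi\eta}|=Ce^{\pi\eta},$$

with $C$ independent of $\eta$. Thus $w_\eta$ is proportional to $\cosh\pi\eta/\sinh^2\pi\eta$.

The function $e^x\cosh x/\sinh^2x$ decreases for $x>0$, and $w_\Omega\le\frac12$. Hence $w_{\pm(2l+1)\Omega}\le\frac12e^{-2\pi l\Omega}$ for $l\ge0$. The last claim of Lemma 3 now gives

$$\operatorname{err}(D)\le\frac{\sqrt{2\Delta(\Omega)}}{1-e^{-\pi\Omega}}.$$

**Truncation.** Write $B=B_0B_1$, where $B_0$ contains the factors $1\le i\le m$. The finite ladder spans $(B_0H^2)^\perp$. With $K_D(s)=K(Ds)$, its absolute error is

$$\|P_+(\bar B_0K_D)\|\le\|P_+(\bar BK_D)\|+\|(B_1-1)K_D\|.$$

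Since $\lambda_1=1/(\kappa R)$ and $\lambda_m\ge\kappa$, geometric summation gives

$$\sum_{i\le0}\lambda_i\le\frac1{h\kappa R},\qquad\sum_{i>m}\frac1{\lambda_i}\le\frac1{h\kappa}.$$

On the axis, each factor of $B_1$ has modulus one. It differs from $1$ by at most $2\lambda_i/|\omega|$ if $i\le0$, and by at most $2|\omega|/\lambda_i$ if $i>m$. For $1\le D\le R$, it follows that

$$|B_1(i\omega)-1|\le2\min\Big\{1,\frac1{h\kappa D|\omega|}\Big\}+2\min\Big\{1,\frac{D|\omega|}{h\kappa}\Big\}.$$

Substituting $\omega'=D\omega$ gives $\|(B_1-1)K_D\|\le r(h\kappa)\|k_D\|$. This proves (6). ∎

## 3 Use Examples

The following examples use gamma kernels of real shape $b\ge1$, with $k(t)\propto t^{b-1}e^{-bt}$ and mean delay $D$. We put $\nu=b-\frac12$.

### 3.1 State Counts for Simulations and Parameter Sweeps

A sweep over delays changes only the readouts, so one set of auxiliary equations serves the whole sweep. To determine its size, we compute

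$$p(\xi)=\frac{4^\nu\,|\Gamma(\nu+i\xi)|^2}{2\pi\,\Gamma(2\nu)},\qquad\int p(\xi)e^{i\xi y}\,d\xi=\operatorname{sech}^{2\nu}(y/2).$$

The product formula for $\Gamma$ shows that $p$ is unimodal.

**High accuracy.** Fix $b$ and substitute $\xi=\pm(\Omega+x)$ in (2). As $\Omega\to\infty$, Stirling's formula gives $p(\Omega+x)/p(\Omega)\to e^{-\pi x}$, with a bound $C(1+|x|)^{2b-2}e^{-\pi x}$. The weight in (2) tends to $(1+e^{-2\pi x})^{-1}$ and is at most $\min\{1,4e^{2\pi x}\}$. Dominated convergence yields

$$\Delta(\Omega)\sim p(\Omega)\int_{\mathbb R}\frac{dx}{\cosh\pi x}=p(\Omega)\sim\frac{4^\nu}{\Gamma(2\nu)}\,\Omega^{2b-2}e^{-\pi\Omega}.$$

The gap $2e^{-2\pi\Omega}$ in (5) is exponentially smaller than this. The ratio of the ladder's limiting error to the best possible limiting error therefore tends to one.

**Narrow kernels.** As $b\to\infty$, the characteristic function of $\xi/\sqrt b$ tends to $e^{-y^2/4}$. Hence $\Delta(x\sqrt b)\to\operatorname{erfc}x$ for $x>0$.

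Let $n_*$ be the least number of states that achieves $\mathcal E\le\varepsilon$, where $0<\varepsilon<1$. By Theorem 1, the lower and upper limits of $n_*/(N\log R)$ as $R\to\infty$ both have the form

$$\frac2{\pi^2}\log\frac1\varepsilon+\frac{2b-2}{\pi^2}\log\log\frac1\varepsilon+O_b(1)\qquad(\varepsilon\to0,\ b\text{ fixed}),$$

$$(1+o(1))\,\frac{\sqrt b}{\pi}\operatorname{erfc}^{-1}(\varepsilon^2)\qquad(b\to\infty,\ \varepsilon\text{ fixed}).$$

The ladder attains both expressions.

**Fixed networks.** The lower bound also applies to a memory tailored to one network. Suppose each source has $Q$ edges with delays $R^{(i-1/2)/Q}$, $i=1,\dots,Q$. Normalized kernels at log-distance $y$ differ in norm by

$$\sqrt{2-2\operatorname{sech}^{2\nu}(y/2)}\le\sqrt{2\nu}\,|y|/2.$$

The root-mean-square error over the edges is thus at least $\mathcal E-\sqrt{2\nu}\log R/(4Q)$. For large $Q$, knowing the delays in advance gives almost no saving.

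### 3.2 Uniform Error Bounds for Bifurcation Analysis

Stability depends on transfer functions throughout the closed right half-plane. The next result controls them for a whole range of shapes and rates.

**Proposition 4.** *Let $1\le b_0\le b$, $0<a_-\le a_+$ and $\Omega>0$. Define*

$$\alpha=\arctan\frac\Omega b,\qquad\varepsilon_0=\frac{e^{-\Omega\alpha}}{\cos^b\alpha},\qquad\rho=1-\cos\alpha,$$

$$X=1+\varepsilon_0^{-1/b_0},\qquad\Lambda=\log\frac X\rho,\qquad\mu=\operatorname{arsinh}(\Omega\alpha).$$

*Take the ladder with $\lambda_1=\rho a_-e^{-\mu}$ and*

$$m=\Big\lceil\frac\Omega\pi\Big(\log\frac{a_+}{a_-}+\Lambda+2\mu\Big)\Big\rceil+1.$$

*For every $K(s)=(1+s/a)^{-\beta}$ with $a\in[a_-,a_+]$ and $\beta\in[b_0,b]$, the transfer function $\tilde K$ of the readout satisfies*

$$\sup_{\operatorname{Re}s\ge0}|K(s)-\tilde K(s)|\le\frac{3\varepsilon_0(2+\Lambda)}{\sin2\alpha}.$$

*Proof.* First, $\varepsilon_0<1$, because $-\log\cos\alpha<\alpha\tan\alpha$. We have $K-\tilde K=B_0P_+(K/B_0)$ and $1/B_0(-w)=B_0(w)$. Move the Cauchy integral for $P_+$ into the left half-plane and reflect it. This gives

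$$|K(s)-\tilde K(s)|\le\frac1{2\pi}\int_{\mathcal C}|K(-w)B_0(w)|\,\frac{|dw|}{\operatorname{Re}w}.$$

Here $\mathcal C$ consists of the arc $|w|=\rho a$, $|\arg w|\le\frac\pi2-\alpha$, and the two outward rays from its ends. On $\mathcal C$, we have $\operatorname{Re}w\ge|w|\sin\alpha$ and $|1-w/a|\ge\cos\alpha$. In particular, $|K(-w)|\le\cos^{-b}\alpha$.

To bound $B_0$, let $\chi(x)=\operatorname{artanh}(\sin\alpha/\cosh x)$. On $\mathcal C$,

$$-\log|B_0(w)|\ge\sum_{i=1}^m\chi\big(\log(\lambda_i/|w|)\big).$$

The function $\chi$ is even and unimodal, and $\chi(x)\le\alpha/\sinh|x|$. Differentiation in $\alpha$ shows that $\int_{\mathbb R}\chi=\pi\alpha$.

For $\rho a\le|w|\le Xa$, the arguments in the sum have spacing $h$ and extend at least from $-\mu$ to $\mu$. The sum is therefore at least

$$\frac1h\int_{-\mu}^\mu\chi-\chi(0)\ \ge\ \frac1h\Big(\pi\alpha-\frac{2\alpha}{\sinh\mu}\Big)-\chi(0)\ =\ \Omega\alpha-\frac2\pi-\chi(0).$$

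Since $e^{\chi(0)}\le2/\cos\alpha$ and $e^{2/\pi}<2$, we obtain $|K(-w)B_0(w)|\le4\varepsilon_0/\cos\alpha$ on this part of $\mathcal C$. Its contribution is at most

$$\frac{4\varepsilon_0(\pi/2+\Lambda)}{\pi\sin\alpha\cos\alpha}.$$

For $|w|>Xa$, use $|B_0|\le1$ and $|K(-w)|\le(|w|/a-1)^{-b_0}$. This part contributes at most $\varepsilon_0/(\pi\sin\alpha)$. The total is at most $(8/\pi)\varepsilon_0(2+\Lambda)/\sin2\alpha$. ∎

As an illustration, insert $b_0=b=100$, $a_+/a_-=100$ and $\Omega=50$. The formulas give $m=245$ and an error below $1.2\times10^{-4}$. Linear chains need $10^5$ states for a source with $1000$ distinct delays.

**Sharpness in this norm.** For fixed $b_0=b$ and uniform error $\varepsilon\to0$, Proposition 4 gives

$$m=\Big(\frac2{\pi^2}+o(1)\Big)\log\frac1\varepsilon\,\Big(\log R+\frac1b\log\frac1\varepsilon\Big).$$

Conversely, suppose a stable memory has error at most $\varepsilon$ on the imaginary axis, for all sources and all $D\in[1,R]$. Let $q(t)=\int_0^\infty k(t+t')k(t')\,dt'$.

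Correlating a readout's impulse response with $k_D$ gives another element of $V_0$, by shift invariance. By Plancherel's theorem, this element lies within $\varepsilon\|k_D\|$ of $q_D\mathbf e_j$. The memory thus has $\mathcal E\le\varepsilon\|k\|/\|q\|$ for the kernel $q$.

Now $q(t)$ is proportional to $t^\nu\mathcal K_\nu(bt)$, where $\mathcal K_\nu$ is the modified Bessel function. Its Mellin spectrum is proportional to

$$\big|\Gamma(\tfrac14+\tfrac{i\xi}2)\,\Gamma(\nu+\tfrac14+\tfrac{i\xi}2)\big|^2.$$

This spectrum is unimodal and of order $|\xi|^{2b-2}e^{-\pi|\xi|}$ at infinity. Inequality (5) gives

$$n\ge\Big(\frac2{\pi^2}-o(1)\Big)N\log R\,\log\frac1\varepsilon,$$

uniformly in $R$. The two bounds agree to leading order when $\log R\gg\log(1/\varepsilon)$.

**Equilibria and stability.** Suppose the uniform error is $\varepsilon<1$, and divide each readout by $\tilde K(0)$. The generated model then has exactly the equilibria of the delay model. Its uniform error is at most $\varepsilon'=2\varepsilon/(1-\varepsilon)$.

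At an equilibrium of (1) with constant input, let $\Xi(s)=(s+1/\tau)\mathrm{Id}-[L_{ij}K_{ij}(s)]$ be the characteristic matrix. Assume that

$$\varepsilon'\,\big\|[\,|L_{ij}|\,]\big\|_2<\inf_\omega\sigma_{\min}\big(\Xi(i\omega)\big).$$

Along the linear homotopy from $K_{ij}$ to $\tilde K_{ij}$, no root crosses the axis, and the roots in the right half-plane stay bounded. Both models therefore have the same number of unstable roots.

### 3.3 Parameter Fitting in a Delay-Coupled Leaky Integrator Model

Let $u$ solve (1), and let $\tilde u$ solve the generated ODE with the same initial value. Both start from zero history. Assume that every edge has uniform error at most $\varepsilon$. Put $g=|\gamma|\,\|[\,|J_{ij}|\,]\|_2$ and $\|u\|_\sigma=\|e^{-\sigma t}u\|_{L^2(0,T)}$, where $\sigma\ge0$.

In this norm, convolution with $k_{ij}$ has gain at most $1$, and convolution with the kernel error has gain at most $\varepsilon$. The leaky integrator has gain at most $(\sigma+1/\tau)^{-1}$. Since $\tanh$ is $1$-Lipschitz,

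$$(\sigma+1/\tau)\,\|u-\tilde u\|_\sigma\le g\big(\|u-\tilde u\|_\sigma+\varepsilon\|\tilde u\|_\sigma\big).$$

For $\sigma+1/\tau>g$, we conclude that

$$\|u-\tilde u\|_\sigma\le\frac{\varepsilon g}{\sigma+1/\tau-g}\,\|\tilde u\|_\sigma.$$

The constant does not depend on $T$, and one may take $\sigma=0$ when $g\tau<1$.

The ladder also permits gradient descent in the kernel parameters. Its readouts are inner products with fixed functions, so they depend smoothly on $D$ and on the real shape $b$. The derivative of a projected kernel is the projection of the kernel's derivative. Both $D\,\partial_Dk_D=-((tk)')_D$ and $\partial_bk_D$ are families of rescaled $L^2$ kernels. Theorem 1(b) therefore bounds the errors of these derivatives as well.

## 4 Discussion

We have replaced the edge-wise chains of *PyRates* by one ladder per source. The replacement covers arbitrary square-integrable kernels and keeps the state dimension fixed while parameters vary. Its state count is optimal in the sense of Theorem 1.

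The lower bound also covers continuously differentiable nonlinear memories that start at an equilibrium. If such a memory meets the pointwise error bound for all small inputs, then differentiating at zero input shows that its linearization meets the same bound.

### 4.1 Limitations

The ladder has not been implemented or benchmarked here. Our optimality statements concern the number of states. Each edge still needs $m$ multiplications for its readout, so fewer states need not mean a shorter run time.

We prove optimality of the term proportional to $\log R$, but not of the additional states at the ends of the ladder. For a source with few distinct delays, exact chains can be smaller.

The lower bound assumes that each edge's delayed signal must be available, as in (1), where the nonlinearity follows the convolution. If only fixed weighted sums are needed, fewer states may suffice.

Finally, projected kernels can take negative values, and point delays are excluded because they are not square-integrable.

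### 4.2 Outlook

Equation (3) uses only linear operations that the *PyRates* backends already support. It could therefore be added as a translation rule for edges, with $\Omega$ chosen from a user's tolerance through (2). Two mathematical questions remain: the optimal number of end states, and the corresponding law when the readouts must have non-negative kernels.
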